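\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Constrained Fisher Information under Convexity Conditions with Applications to Symmetric Subsets of Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We prove that a log-concave density on $\R^n$ with covariance at least the identity and a $\beta$-smooth potential has Fisher information $O(n\sqrt{\beta})$, in place of the usual bound $n\beta$. This extends the constrained functional values of \cite{han} to a functional of the gradient. It yields bounds of optimal order on the entropy gained under Gaussian smoothing, on conditional entropies, and on the intrinsic volumes in the reverse isoperimetric problem. We apply it to a 1964 problem of Chakerian and Stein \cite{cs}, which concerns the largest $c(n,k)$ such that every convex body in $\R^n$ has a subset of relative volume $c(n,k)$ that is symmetric about a $k$-dimensional flat. We show that $c(n,n-m)^{1/m}$ is of order $\sqrt{m/n}$ for all $1\le m\le n$. In particular, the answer for mirror symmetry is of order $n^{-1/2}$.
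\end{abstract}

\section{Introduction}
Our starting point is the following inequality from \cite{han} (see also \cite{bm,flm}): if $f$ is a log-concave density on $\R^n$ with supremum $f_{\max}$, then for $0<\alpha<1$,
\begin{align}\label{eq.han}
\int_{\R^n} f(x)^{\alpha}dx\le \alpha^{-n}f_{\max}^{\alpha-1}.
\end{align}
It is one case of the principle of \cite{han} that convexity confines a functional of the density to a short range. There the principle is proved by integrating by parts over level sets and using a single change of sign. We show that the same constraint limits the \emph{curvature} of $\log f$, and therefore the dependence between the coordinates of a log-concave vector. There are two main results.
\begin{itemize}
\item We bound the Fisher information of smooth log-concave densities with the optimal dependence on both the dimension and the smoothness. Bounds of optimal order follow for smoothed entropies, conditional entropies and intrinsic volumes.
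\item We determine the Chakerian--Stein constant $c(n,n-m)$ up to a factor $C^m$, with $C$ universal. For reflection in a hyperplane we obtain $c(n,n-1)\asymp n^{-1/2}$. The bound in \cite{cs} is $c(n,n-1)\ge 1/(2n)$, and to our knowledge it was not known whether $c(n,n-1)$ tends to zero.
\end{itemize}

The closest earlier estimates are of first order. They are Ball's reverse isoperimetric inequality \cite{ball_ratio}, the reverse Loomis--Whitney inequality of \cite{ksz}, and the bound on the functional perimeter of isotropic log-concave measures in \cite{egt}. These concern codimension one, where the inradius carries enough information. In codimension $m$, a bound on the inradius alone loses a factor $m^{m/2}$. To avoid this loss we use the logarithmic Laplace transform, in the tradition of \cite{klartag,km}, together with the slicing theorem \cite{kl}. Our extremal body is a modification of Ball's body with large shadows \cite{ball_shadows}.

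Section \ref{sec.thm} contains the general theorem, its examples, and the construction of the extremal body. Section \ref{sec.sym} recalls the Chakerian--Stein problem and proves matching upper and lower bounds for it.

\section{Constrained Fisher Information under Convexity Conditions}\label{sec.thm}
We first state the upper bound and the result that shows its consequences to be tight. Three examples follow, and the two proofs close the section.

\subsection{General Theorem}
We write $h$ for differential entropy, $J(g)=\int |\nabla g|^2/g$ for Fisher information, and $|\cdot|$ for the Euclidean norm. For a convex body $K$, $\Cov(K)$ is the covariance of the uniform distribution on $K$. All constants $a,C,C_1,C_2,\dots$ are positive and universal.

The one deep result we use is the slicing theorem of Klartag and Lehec \cite{kl}, in its equivalent form for densities (see \cite{klartag}). There is a universal constant $L$ such that every log-concave density $p$ on $\R^j$, $j\ge1$, satisfies
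\begin{align}\label{eq.slicing}
p_{\max}\cdot \det(\Cov(p))^{1/2}\le L^j .
\end{align}
We also use freely that marginals and convolutions of log-concave densities are log-concave, and that $h(p)\le\frac12\log\det(2\pi e\Cov(p))$ for every density $p$ with finite covariance.

\begin{theorem}\label{thm.upper}
Let $f$ be a log-concave density on $\R^n$ with $\Cov(f)\succeq I$. Let $g=g_{\max}e^{-U}$ be a density on $\R^n$ such that
\begin{enumerate}
\item[(i)] $U$ is convex and differentiable, and $\nabla U$ is $\beta$-Lipschitz;
\item[(ii)] $g/g_{\max}\ge f/f_{\max}$ everywhere.
\end{enumerate}
Then $J(g)\le C_1 n\sqrt{\beta}$.
\end{theorem}

The main case is $g=f$, where (ii) is automatic. Condition (i) alone gives $J(g)\le n\beta$, with equality for a Gaussian of covariance $\beta^{-1}I$. A lower bound on the covariance therefore replaces $\beta$ by $\sqrt\beta$, and Example \ref{ex.smooth} shows that this order is optimal for $\beta\ge1$. The next theorem provides a single body on which our bounds for sections are tight in every direction.

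\begin{theorem}\label{thm.lower}
For every $n\ge 7$ there is a convex body $K\subset\R^n$ with $\Cov(K)\succeq I$ such that, for all $u\in\R^n$,
\begin{align}\label{eq.covariogram}
\Vol_n(K\cap(K+u))\le e^{-a\sqrt n|u|}\Vol_n(K).
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
If $X$ is uniform on this body, then every subspace $F$ of dimension $m\ge1$ satisfies
\begin{align*}
\E\Vol_m(K\cap(X+F))\le (C_2m/n)^{m/2}.
\end{align*}
\end{corollary}
\begin{proof}
The left side equals $\int_F\mathbb{P}(X+u\in K)du$. By \eqref{eq.covariogram} it is at most $m!\,\omega_m(a\sqrt n)^{-m}$, where $\omega_m$ is the volume of the unit ball in $\R^m$. Now use $m!\le m^m$ and $\omega_m\le(2\pi e/m)^{m/2}$.
\end{proof}

\subsection{Examples}
In the first two examples, $X$ is a log-concave random vector in $\R^n$ with $\Cov(X)\succeq I$, and $G$ is an independent standard Gaussian vector.

\begin{example}[Gaussian smoothing]\label{ex.smooth}
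For $t>0$, the density $g_{\max}e^{-U}$ of $Y=X+tG$ is log-concave, $\Cov(Y)\succeq I$, and
$$
\nabla^2U(y)=t^{-2}I-t^{-4}\Cov(X|Y=y)\preceq t^{-2}I .
$$
Theorem \ref{thm.upper} with $f=g$ gives
\begin{align}\label{eq.fisher}
J(X+tG)\le C_1n/t .
\end{align}
De Bruijn's identity \cite{dct} reads $\frac{d}{dt}h(X+tG)=tJ(X+tG)$. Moreover $h(X+tG)\to h(X)$ as $t\to0$: we have $h(X+tG)\ge h(X)$, and entropy is upper semicontinuous under weak convergence when second moments converge. Hence
\begin{align}\label{eq.entropy}
h(X)\le h(X+tG)\le h(X)+C_1nt .
\end{align}

Both \eqref{eq.fisher} and \eqref{eq.entropy} have the optimal order for $t\le1$. Take $X$ uniform on $[-\sqrt3,\sqrt3]^n$, and let $p$ be the density of one coordinate of $X+tG$. On the interval $[\sqrt3,\sqrt3+t]$, the function $p$ decreases by at least a universal constant and has integral at most $t$. By Cauchy--Schwarz, $J(p)\ge 1/(Ct)$, and so $J(X+tG)\ge n/(Ct)$.
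\end{example}

\begin{remark}
Taking $t=1$ in \eqref{eq.entropy} gives $h(X)\ge -C_1n$, which is the entropic form of the slicing theorem \cite{bm}. Some use of \eqref{eq.slicing} is therefore unavoidable.
\end{remark}

\begin{example}[Conditional entropy]\label{ex.cond}
Fix $1\le m\le n$, and let $\E_S$ denote the average over all $S\subset\{1,\dots,n\}$ of size $m$. We claim that
\begin{align}\label{eq.cond}
\E_S\, h(X_S|X_{S^c})\ge \frac m2\log\frac{m}{C_3n}.
\end{align}
Let $t=m/n$ and $Y=X+tG$. By \eqref{eq.entropy} we have $h(X)\ge h(Y)-C_1m$. Also $h(X_{S^c})\le h(Y_{S^c})$, so
$$
h(X_S|X_{S^c})\ge h(Y_S|Y_{S^c})-C_1m .
$$
The isoperimetric inequality for entropies \cite{dct} states that $h(p)\ge\frac m2\log(2\pi em/J(p))$ for smooth densities $p$ on $\R^m$. We apply it to the conditional densities of $Y_S$ given $Y_{S^c}$. Their Fisher information has mean $\sum_{i\in S}\E(\partial_iU(Y))^2$. The average of this sum over $S$ is $\frac mnJ(Y)$, which is at most $C_1n$ by \eqref{eq.fisher}. Jensen's inequality now gives
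$$
\E_S\, h(Y_S|Y_{S^c})\ge\frac m2\log\frac{2\pi em}{C_1n},
$$
and \eqref{eq.cond} follows.

The bound is tight up to the value of $C_3$. Indeed, for $X$ uniform on the body of Theorem \ref{thm.lower} and every $S$, Corollary \ref{cor} gives
\begin{align*}
h(X_S|X_{S^c})&=\E\log\Vol_m(K\cap(X+\R^S))\\
&\le\frac m2\log\frac{C_2m}{n}.
\end{align*}
\end{example}

\begin{example}[Intrinsic volumes]\label{ex.intrinsic}
Let $K$ be a convex body with $\Cov(K)=I$ and intrinsic volumes $V_j(K)$, and let $d(x)$ be the distance from $x$ to $K$. Steiner's formula gives the identity \cite{hadwiger}
\begin{align*}
W(t)&\triangleq\int_{\R^n}e^{-d(x)^2/(2t^2)}dx\\
&=\sum_{m=0}^n(\sqrt{2\pi}\,t)^mV_{n-m}(K).
\end{align*}
Take $f$ uniform on $K$ and $U=d^2/(2t^2)$. Conditions (i) and (ii) hold with $\beta=t^{-2}$, and $|\nabla U|^2=d^2/t^4$. Therefore $W'(t)/W(t)=tJ(g)\le C_1n$, and so $W(t)\le e^{C_1nt}\Vol_n(K)$. Choose $t=m/n$, and note that $\Vol_n(K)\le(2\pi e)^{n/2}$. For all $1\le m\le n$ we obtain
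\begin{align}\label{eq.intrinsic}
V_{n-m}(K)\le\left(\frac{C_4n}{m}\right)^m\Vol_n(K)^{1-m/n}.
\end{align}
Every convex body thus has one affine image that satisfies \eqref{eq.intrinsic} for all $m$. For $m=1$ this is the order of Ball's reverse isoperimetric inequality \cite{ball_ratio}.

For every $m$, the bound is optimal up to the value of $C_4$, whatever affine image is chosen. For a parallelotope $P$, the number $V_j(P)$ is the sum of the $j$-volumes spanned by $j$ of its $n$ generating edges. Sz\'asz's determinant inequality \cite{dct} and the AM--GM inequality then give $V_{n-m}(P)\ge\binom nm\Vol_n(P)^{1-m/n}$.
\end{example}

\subsection{Proof of Theorem \ref{thm.upper}}
After translating $f$ and $g$ together, we may assume that $f$ has mean zero. Let $Y$ have density $g$. The Hessian $H=\nabla^2U$ exists almost everywhere and satisfies $0\preceq H\preceq\beta I$. Since $g$ is integrable and log-concave, the sublevel sets of $U$ are compact and $Y$ has moments of all orders.

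For a locally Lipschitz vector field $\Theta$ and $r>0$, integration by parts over a sublevel set gives
$$
\int(e^{-U}-e^{-r})_+\dv\Theta=\int_{\{U<r\}}\ip{\Theta}{\nabla U}e^{-U}.
$$
Letting $r\to\infty$, we get
\begin{align}\label{eq.parts}
\E\dv\Theta(Y)=\E\ip{\Theta(Y)}{\nabla U(Y)}
\end{align}
whenever both integrands are nonnegative or both are integrable. The choices $\Theta(y)=y$ and $\Theta=\nabla U$ yield
\begin{align}\label{eq.basic}
\E\ip{Y}{\nabla U(Y)}=n,\qquad \E\tr H(Y)=J(g).
\end{align}
In particular $J(g)\le n\beta$, which settles the case $\beta\le1$.

Let $\Lambda(w)=\log\int e^{\ip wx}f(x)dx$. This function is convex, finite near the origin, and nonnegative by Jensen's inequality. For $w$ in the interior of its domain, the density $f_w(x)=e^{\ip wx-\Lambda(w)}f(x)$ has mean $\nabla\Lambda(w)$ and covariance $A(w)=\nabla^2\Lambda(w)$. Its relative entropy with respect to $f$ is $D(w)=\ip w{\nabla\Lambda(w)}-\Lambda(w)$. By convexity and $\Lambda\ge0$,
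\begin{align}\label{eq.chain}
0\le D(w)\le\ip w{\nabla\Lambda(w)}\le\Lambda(2w).
\end{align}
The first lemma shows that \eqref{eq.han} constrains $\Lambda$ along the gradient of $U$.

\begin{lemma}\label{lemma.budget}
For $0<\lambda\le1/4$, the quantity $\Lambda(2\lambda\nabla U(y))$ is finite for every $y$, and $\E\Lambda(2\lambda\nabla U(Y))\le5\lambda n$.
\end{lemma}
\begin{proof}
We use the convexity of $U$, then $U\ge0$ and condition (ii). For $f(x)>0$ this gives
\begin{align*}
\ip{\nabla U(y)}{x}&\le\ip{\nabla U(y)}{y}+U(x)-U(y)\\
&\le\ip{\nabla U(y)}{y}+\log\frac{f_{\max}}{f(x)}.
\end{align*}
Applying \eqref{eq.han} with $\alpha=1-2\lambda$, we obtain
\begin{align*}
\Lambda(2\lambda\nabla U(y))&\le2\lambda\ip{\nabla U(y)}{y}+\log\left(f_{\max}^{2\lambda}\int f^{1-2\lambda}\right)\\
&\le2\lambda\ip{\nabla U(y)}{y}-n\log(1-2\lambda).
\end{align*}
The claim follows from \eqref{eq.basic} and $-\log(1-2\lambda)\le3\lambda$.
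\end{proof}

The second lemma shows that each small eigenvalue of $A(w)$ costs one unit of relative entropy. Put $\delta=(2\pi e^3L^2)^{-1}$.

\begin{lemma}\label{lemma.eig}
At most $D(w)$ eigenvalues of $A(w)$ are smaller than $\delta$. Consequently, for every matrix $0\preceq M\preceq\beta I$,
$$
\tr(A(w)M)\ge\delta\,(\tr M-\beta D(w)).
$$
\end{lemma}
\begin{proof}
Let $N$ be the span of the eigenvectors with eigenvalues below $\delta$, and suppose that $j=\dim N\ge1$. Let $p$ and $p_w$ be the marginals of $f$ and $f_w$ on $N$. We have $p_{\max}\le L^j$ by \eqref{eq.slicing}, and $h(p_w)\le\frac j2\log(2\pi e\delta)$. By data processing,
\begin{align*}
D(w)\ge\int_N p_w\log\frac{p_w}{p}\ge-h(p_w)-j\log L\ge j .
\end{align*}
If $P_N$ is the orthogonal projection onto $N$, then $A(w)\succeq\delta(I-P_N)$ and $\tr(P_NM)\le\beta j$. This gives the second statement.
\end{proof}

Now let $\beta\ge1$ and $\lambda=1/(4\sqrt\beta)$, and define
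$$
w(y)=\lambda\nabla U(y),\qquad\Theta(y)=\nabla\Lambda(w(y)).
$$
Since $\Lambda$ is finite at $2w(y)$ and near the origin, $w(y)$ is interior to its domain. Hence $\Theta$ is locally Lipschitz, and almost everywhere $\dv\Theta=\lambda\tr(A(w)H)\ge0$. Also $\ip{\Theta}{\nabla U}\ge0$ by \eqref{eq.chain}, so \eqref{eq.parts} applies.

By \eqref{eq.chain} and Lemma \ref{lemma.budget}, both $\E\ip{w}{\Theta}$ and $\E D(w)$ are at most $5\lambda n$, where all functions are evaluated at $Y$. Combining this with \eqref{eq.parts}, \eqref{eq.basic} and Lemma \ref{lemma.eig}, we get
\begin{align*}
5\lambda n\ge\E\ip w\Theta&=\lambda^2\,\E\tr(A(w)H)\\
&\ge\lambda^2\delta\,(J(g)-5\beta\lambda n).
\end{align*}
It follows that
$$
J(g)\le\frac{5n}{\delta\lambda}+5\beta\lambda n=\left(\frac{20}{\delta}+\frac54\right)n\sqrt\beta ,
$$
which proves the theorem.

\subsection{Proof of Theorem \ref{thm.lower}}
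As in \cite{ball_shadows}, we intersect slabs whose widths are chosen by optimization. To control the covariance, we also optimize over the subspace in which the body lies.

By Kashin's theorem \cite{kashin}, there are a universal $\kappa\in(0,1]$ and an $n$-dimensional subspace $E_0\subset\R^{2n}$ such that
\begin{align}\label{eq.kashin}
\|x\|_1\ge\kappa\sqrt n\,|x|,\qquad x\in E_0 .
\end{align}
For $b\in[0,\infty)^{2n}$ let $B_b=\prod_i[-b_i,b_i]$, and for $1\le d\le n$ set
$$
\Phi_d=\sup_{E,b}\ e^{-\|b\|_1}\Vol_d(E\cap B_b),
$$
where $E$ ranges over the $d$-dimensional subspaces of $E_0$. The objective is upper semicontinuous in $(E,b)$. It tends to zero uniformly as $\|b\|_1\to\infty$, because $B_b$ lies in the ball of radius $\|b\|_1$. Hence the supremum is attained, and it is positive. Fix a maximizer $(E,b)$ and let $K_d=E\cap B_b$. This is an origin-symmetric convex body in $E$.

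Let $u\in E$ and $b_i'=b_i-|u_i|/2$. The set $K_d\cap(K_d+u)$ is empty if some $b'_i$ is negative. Otherwise it equals $u/2+E\cap B_{b'}$. By maximality and \eqref{eq.kashin},
\begin{align}\label{eq.decay}
\frac{\Vol_d(K_d\cap(K_d+u))}{\Vol_d(K_d)}\le e^{-\|u\|_1/2}\le e^{-\kappa\sqrt n|u|/2}.
\end{align}

We turn to the covariance. For $d\ge2$ put $r_d=\Phi_{d-1}/\Phi_d$. Let $X$ be uniform on $K_d$, and for a unit vector $\theta\in E$ let $\sigma_\theta^2$ be the variance of $\ip\theta X$. The density of $\ip\theta X$ is even and log-concave, so its maximum is
$$
\frac{\Vol_{d-1}((E\cap\theta^\perp)\cap B_b)}{\Vol_d(E\cap B_b)}\le r_d .
$$
A density on $\R$ that is bounded by $r_d$ has variance at least $1/(12r_d^2)$. Thus
\begin{align}\label{eq.variance}
\sigma_\theta\ge\frac1{\sqrt{12}\,r_d}\quad\text{for every unit vector }\theta\in E.
\end{align}

It remains to bound $r_d$ for enough values of $d$. Maximality under the scalings $b\mapsto\tau b$ forces $\|b\|_1=d$. By \eqref{eq.kashin}, $K_d$ then lies in the ball of radius $\sqrt d/\kappa$, so some $\theta$ has $\sigma_\theta\le1/\kappa$. In view of \eqref{eq.variance}, the numbers $\ell_d=\log(\sqrt{12}\,r_d/\kappa)$ are nonnegative.

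The same bound on the radius gives $\Phi_1\le 2/(e\kappa)\le1/\kappa$. By Vaaler's theorem \cite{vaaler}, every $n$-dimensional central section of $[-1,1]^{2n}$ has volume at least $2^n$, so $\Phi_n\ge e^{-2n}$. Telescoping yields
$$
\sum_{d=2}^n\ell_d\le C_5n,\qquad C_5=2+\log(\sqrt{12}/\kappa).
$$
Hence $\ell_d>4C_5$ for at most $n/4$ values of $d$. Since $n-3>n/2$, there is some $d\in\{2,\dots,n-2\}$ with both $\ell_d\le4C_5$ and $\ell_{n-d}\le4C_5$.

For this $d$, consider the $n$-dimensional body $K_d\times K_{n-d}$. By \eqref{eq.variance}, its covariance is at least a universal positive multiple of $I$. It also satisfies the final bound in \eqref{eq.decay}, since $|u_1|+|u_2|\ge|(u_1,u_2)|$. Dilating it by a universal factor gives the required body $K$.

\section{Application to Symmetric Subsets}\label{sec.sym}
We now use Example \ref{ex.cond} to find a large symmetric subset of an arbitrary convex body. We then use Theorem \ref{thm.lower} to show that the order of its volume cannot be improved.

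\subsection{Background}
For a convex body $K\subset\R^n$ and $0\le k<n$, let
$$
c(K;k)=\sup_R\frac{\Vol_n(K\cap RK)}{\Vol_n(K)},
$$
where $R$ ranges over the orthogonal reflections in $k$-dimensional flats. The set $K\cap RK$ is convex, and it is the largest subset of $K$ invariant under $R$. Chakerian and Stein \cite{cs} introduced the constant $c(n,k)=\inf_Kc(K;k)$ and proved
\begin{align}\label{eq.cs}
c(n,k)\ge\frac{\max\{k!,(n-k)!\}}{2^{n-k}\,n!}.
\end{align}

The case $k=0$ is the K\"ovner--Besicovitch measure of symmetry. Stein's bound $2^{-n}$ for it \cite{stein} was improved in \cite{hstv,chmt}. At the other end, $k=n-1$ measures mirror symmetry. The planar case has a long history, for which we refer to \cite{lassak,gmsw}, and higher dimensions were taken up again in \cite{gmsw}. For fixed codimension $m=n-k$, the bound \eqref{eq.cs} has order $n^{-m}$. We know of no earlier upper bound that tends to zero as $n\to\infty$ with $m$ fixed.

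\subsection{Main Results}
The following theorem gives the order of $c(n,n-m)^{1/m}$ over the whole range of $m$.

\begin{theorem}\label{thm.sym}
There is a universal constant $C$ such that, for all $1\le m\le n$,
$$
\left(\frac{m}{Cn}\right)^{m/2}\le c(n,n-m)\le\left(\frac{Cm}{n}\right)^{m/2}.
$$
For every body, the lower bound can be achieved with a flat parallel to $n-m$ of its principal axes of inertia. The upper bound remains true if $R$ may be any affine involution whose fixed points form a flat of dimension $n-m$.
\end{theorem}

\begin{remark}
Thus $c(n,n-m)$ has order $n^{-m/2}$ for each fixed $m$, and oblique reflections change $c(n,n-m)^{1/m}$ by at most a constant factor. We do not determine the best constants. In particular, when $m$ is proportional to $n$ the theorem does not identify the base of the exponential, and it does not decide whether simplices minimize $c(K;0)$.
\end{remark}

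We begin with the lower bound. The next lemma is an entropic version of the averaging over centers in \cite{stein,cs}. For $S\subset\{1,\dots,n\}$ of size $m$ and $z\in\R^S$, write $R_z(x_S,x_{S^c})=(2z-x_S,x_{S^c})$.

\begin{lemma}\label{lemma.average}
If $X$ is uniform on a convex body $K$ with $\Cov(K)=I$, then
$$
\max_{z}\frac{\Vol_n(K\cap R_zK)}{\Vol_n(K)}\ge(8\pi e)^{-m/2}e^{h(X_S|X_{S^c})}.
$$
\end{lemma}
\begin{proof}
Given $X_{S^c}$, let $X'_S$ be a conditionally independent copy of $X_S$, and put $Z=(X_S+X_S')/2$. Then $\Cov(Z)\preceq I$, so $h(Z)\le\frac m2\log(2\pi e)$. Also $h(Z|X)=h(X_S|X_{S^c})-m\log2$. Conditionally on $Z=z$, the point $X$ lies in $K\cap R_zK$. Therefore
\begin{align*}
\log\max_z\Vol_n(K\cap R_zK)&\ge h(X|Z)\\
&=h(X)+h(Z|X)-h(Z).
\end{align*}
The claim follows since $h(X)=\log\Vol_n(K)$.
\end{proof}

Let $K$ be any convex body, and choose orthonormal coordinates in which $\Cov(K)$ is diagonal. Rescaling these coordinates preserves ratios of volumes, and it conjugates each $R_z$ to a reflection of the same form. We may therefore assume $\Cov(K)=I$. By \eqref{eq.cond}, some $S$ of size $m$ satisfies $h(X_S|X_{S^c})\ge\frac m2\log(m/(C_3n))$. Lemma \ref{lemma.average} then gives
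$$
c(K;n-m)\ge\left(\frac{m}{8\pi eC_3n}\right)^{m/2},
$$
which is the lower bound in Theorem \ref{thm.sym}.

For the upper bound we need a converse to Lemma \ref{lemma.average}. It rests on a classical moment comparison (cf.\ \cite{borell}), which we prove by a single change of sign as in \cite{han}.

\begin{lemma}\label{lemma.moment}
Let $X$ be uniform on a convex body $K$, let $F$ be an $m$-dimensional subspace, and put $v(x)=\Vol_m(K\cap(x+F))$. Then $\E v(X)^2\le4^m(\E v(X))^2$.
\end{lemma}
\begin{proof}
By the Brunn--Minkowski inequality, $v^{1/m}$ is concave on $K$. Applying that inequality again to its superlevel sets shows that $Q(r)=\mathbb{P}(v(X)^{1/m}\ge r)$ is log-concave on $[0,\infty)$, with $Q(0)=1$. Choose $\rho>0$ such that $\E v(X)=m!/\rho^m$, that is,
$$
\int_0^\infty r^{m-1}(Q(r)-e^{-\rho r})dr=0 .
$$
The function $\log Q(r)+\rho r$ is concave and vanishes at zero, and $Q(r)=0$ for large $r$. Hence there is $r_0$ such that $Q(r)-e^{-\rho r}$ is nonnegative for $r<r_0$ and nonpositive for $r>r_0$. Thus
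$$
\int_0^\infty r^{m-1}(r^m-r_0^m)(Q(r)-e^{-\rho r})dr\le0 .
$$
The two displays give $\E v(X)^2\le(2m)!/\rho^{2m}$, which equals $\binom{2m}{m}(\E v(X))^2$.
\end{proof}

\begin{lemma}\label{lemma.converse}
In the setting of Lemma \ref{lemma.moment}, suppose that $\Cov(K)\succeq I$. If $R$ is an affine involution whose linear part has $(-1)$-eigenspace $F$, then
$$
\frac{\Vol_n(K\cap RK)}{\Vol_n(K)}\le(4L^2\sqrt{\pi e})^m\,\E v(X).
$$
\end{lemma}
\begin{proof}
We can write $Rx=x+2(z_0-\Pi x)$, where $z_0\in F$ and $\Pi$ is a linear, possibly oblique, projection onto $F$. Use the coordinates $(s,y)=(\Pi x,P_{F^\perp}x)$. This change of variables is a shear, so it preserves both $\Vol_n$ and the volumes of sections parallel to $F$. In these coordinates $R=R_{z_0}$, where $R_z(s,y)=(2z-s,y)$.

For $\theta\in F$ we have $\ip{\Pi^{\top}\theta}{\theta}=|\theta|^2$, and so $|\Pi^{\top}\theta|\ge|\theta|$. Hence $\Cov(\Pi X)\succeq I$ on $F$. By \eqref{eq.slicing}, the density $p$ of $\Pi X$ is at most $L^m$.

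Put $\bar v=\E v(X)$, and let $(T,T',Y)$ be uniform on the convex body
$$
\{(s,s',y):(s,y)\in K,\ (s',y)\in K\},
$$
whose volume is $\bar v\Vol_n(K)$. The midpoint $Z=(T+T')/2$ has the log-concave density
\begin{align}\label{eq.pz}
p_Z(z)=\frac{2^m\Vol_n(K\cap R_zK)}{\bar v\Vol_n(K)}.
\end{align}
Since $T$ and $T'$ are conditionally i.i.d.\ given $Y$,
\begin{align}\label{eq.covz}
2\Cov(Z)=\Cov(T)+\Cov(\E[T|Y])\succeq\Cov(T).
\end{align}

The density of $T$ is $q(s)=p(s)\E[v(X)|\Pi X=s]/\bar v$. By Jensen's inequality and Lemma \ref{lemma.moment},
$$
\int_Fq^2\le L^m\,\frac{\E v(X)^2}{\bar v^2}\le(4L)^m .
$$
Since $h(q)\ge-\log\int q^2$, it follows that
$$
\det(\Cov(T))^{-1/2}\le(2\pi e)^{m/2}(4L)^m .
$$
Together with \eqref{eq.covz} and \eqref{eq.slicing}, this gives $p_Z\le(8L^2\sqrt{\pi e})^m$. The bound holds at every point because $p_Z$ is continuous. Evaluating \eqref{eq.pz} at $z_0$ proves the lemma.
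\end{proof}

For $n\ge7$, let $K$ be the body of Theorem \ref{thm.lower}, and let $R$ be any affine involution whose fixed flat has dimension $n-m$. Lemma \ref{lemma.converse} and Corollary \ref{cor} give
$$
\frac{\Vol_n(K\cap RK)}{\Vol_n(K)}\le\left(\frac{16\pi eL^4C_2\,m}{n}\right)^{m/2}.
$$
For $n\le6$ the upper bound holds for any $C\ge6$, because the ratio never exceeds one. This proves Theorem \ref{thm.sym}.

\end{document}
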